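# Moduli of Conical Integrable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex symplectic variety whose global functions define a projective Lagrangian fibration. Suppose that $\mathbb G_m$ acts on $X$, contracting the base and scaling the symplectic form with weight $w>0$. Superconformal field theory predicts that the polarized deformations of $X$ form a smooth space, whose tangent vectors are the Hamiltonians of weight $2w$. We prove this, and we show that limits of such systems in families are unique. It follows that a system with no Hamiltonian of weight $2w$ is globally rigid, and that every deformation, however large, of a coprime $\mathrm{SL}(r)$ Hitchin system is the Hitchin system of a smooth curve.

## 1. Introduction

Let $N$ be the moduli space of stable bundles on a curve $C$, with fixed determinant of degree prime to the rank. Narasimhan and Ramanan [NR] proved that $N$ has the same small deformations as $C$ (see [BP] for other groups). Hitchin [H3] found a mechanism behind this. The space $H^1(C,T_C)$ is also the space of quadratic Hamiltonians of his integrable system on $T^*N$, and contraction with the Chern class of the theta bundle turns these into Kodaira–Spencer classes.

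Physics suggests that the mechanism does not depend on the curve. A four-dimensional $\mathcal N=2$ superconformal theory has a Seiberg–Witten geometry, which is an algebraic integrable system with a scaling action [DW]. The exactly marginal couplings of the theory are unobstructed, and they correspond to the Hamiltonians of twice the weight of the symplectic form [GKSTW]. For Hitchin systems, the couplings should make up the moduli space of curves [Ga]. One therefore expects *every* conical integrable system to have a smooth moduli space with this tangent space. The expectation is folklore in special geometry (see [Ce]), but we know of no proof in the literature.

The standard deformation theories of non-compact symplectic varieties [KV], [Na] do not apply. They need $H^1(\mathcal O)$ and $H^2(\mathcal O)$ to vanish or to come from topology, and here these groups are typically infinite-dimensional. They are known, however. Matsushita [M1] identified the higher direct images of $\mathcal O$ under a Lagrangian fibration with the differential forms on the base, and Frenkel and Teleman [FT] proved the analogous statement for the stack of Higgs bundles. The prediction follows quickly to first order, and we claim no novelty for that step.

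There is also a global difficulty, since local moduli need not control specializations. A locally rigid Fano manifold can specialize to a different one [PP], and separated moduli of Fano varieties are obtained by imposing K-stability (see [XZ, Problem 9] for $N$). The theorem of Matsusaka and Mumford [MM] excludes such jumps for projective manifolds that are not ruled. Our varieties are neither projective nor non-ruled.

In this paper we settle both questions for systems with smooth total space. The deformation space is smooth and algebraizable, with the predicted tangent space (Theorem 5.1). An isomorphism between two families over a punctured curve always extends across the puncture (Theorem 6.2). No assumption is made on the singular fibres, and the base may be singular. As applications, local rigidity implies global rigidity (Corollary 6.3), and Hitchin systems are closed under arbitrary deformation (Theorem 6.4). Singular total spaces, such as Hitchin spaces in non-coprime degree, are not covered.

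Both main proofs use Hitchin's contraction, regarded as an operator $\delta$ on $H^\bullet(X,\mathcal O)$. Two techniques are taken from [FT], where they are applied to the quantized Hitchin system. One is to treat $\delta$ as the de Rham differential of the base. The other is to lift classes in $H^1$ to a deformation by lifting Hamiltonians and applying $\delta$. For the uniqueness of limits we use the birational invariance of $H^1(\mathcal O)$: through $\delta$, it forces two models of a family to have the same Hamiltonians.

**1.1. Remark.** All deformations in this paper preserve the scaling action. Mass deformations, and the deformation of Higgs bundles to flat connections, break it and are not counted.

## 2. Warm-up: abelian varieties and elliptic surfaces

*(2.1) Abelian varieties.* Let $Y$ be a polarized abelian variety with Lie algebra $V$, and let $X=T^*Y$. The symplectic form has weight one, and the functions on $X$ form the algebra $\operatorname{Sym}V$. The polarization identifies $H^1(Y,\mathcal O)$ with $V$. The weight one part of $H^1(X,\mathcal O)$ is then
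$$H^1(Y,T_Y)=V\otimes V,$$
the space of one-forms of weight two on the base $V^*$. A deformation keeps the polarization exactly when its tensor is symmetric, that is, when the one-form is closed. It is then the differential of a quadratic Hamiltonian. In this case our theorems reduce to the smoothness and separatedness of the moduli of polarized abelian varieties.

*(2.2) Elliptic surfaces.* Let $Y$ be an elliptic curve with a group automorphism of order $m\in\{2,3,4,6\}$, and let $Z_m$ be the minimal resolution of $T^*Y/\mu_m$. Its functions are generated by one Hamiltonian of weight $m$. This is quadratic only for $m=2$, which is also the only case in which $Y$ can vary. The Hilbert scheme $Z_m^{[n]}$ is again an integrable system, with generating Hamiltonians of weights $m,2m,\dots,nm$.

**2.3. Remark.** Integrability is essential for Theorem 6.2. The matrix $\operatorname{diag}(t,1)$ gives an automorphism of the constant family with fibre $T^*\mathbb P^1$ over $t\neq0$, and it does not extend to $t=0$.

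## 3. The systems of Seiberg–Witten and of Hitchin

We work over $\mathbb C$ and fix integers $n,w>0$. A tensor has weight $j$ if pull-back by $\lambda\in\mathbb G_m$ multiplies it by $\lambda^j$. A subscript $j$ on a vector space denotes the part of weight $j$. If $\mathsf E$ is the vector field generating the action, a closed form $a$ of weight $j\neq 0$ satisfies $a=d(\iota_{\mathsf E}a)/j$.

*(3.1) Families.* A *family* over an affine scheme $S$ consists of:

- a smooth morphism $\mathcal X\to S$ with geometrically connected fibres of dimension $2n$;
- an action of $\mathbb G_m$ on $\mathcal X$ over $S$;
- a relative symplectic form $\sigma$ of weight $w$;
- an ample, linearized line bundle $\mathcal L$.

We require that some finite set of homogeneous functions of positive weights define a proper map $\mathcal X\to S\times\mathbb A^k$. Over a general base, the conditions are imposed locally.

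If $S$ is noetherian and affine, then $\mathcal X=\operatorname{Proj}\bigoplus_{i\ge0}H^0(\mathcal L^i)$. The weight spaces in the cohomology of an equivariant coherent sheaf $\mathcal F$ are finite $\mathcal O(S)$-modules, and vanish in very negative weights. If $S$ is the spectrum of a complete noetherian local ring with maximal ideal $\mathfrak m$, we have two further facts.

(a) $H^0(\mathcal F)_j=\varprojlim H^0(\mathcal F/\mathfrak m^i\mathcal F)_j$, by the theorem on formal functions.

(b) Every non-empty closed invariant subset of $\mathcal X$ meets the closed fibre. Indeed, its image in $S\times\mathbb A^k$ is closed and invariant, so it contains the origin of the closed fibre.

*(3.2) Integrability.* Let $(X,\sigma,L)$ be a family over a point. The algebra $A=H^0(X,\mathcal O)$ of *Hamiltonians* is a finitely generated normal domain. It is graded in non-negative weights, with $A_0=\mathbb C$. The map $\pi:X\to B=\operatorname{Spec}A$ is projective and surjective, with connected fibres.

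We call $X$ a *conical integrable system* if $A$ is Poisson commutative and $\dim B=n$. The Hamiltonian vector fields then trivialize the tangent bundle of a general fibre, which is therefore a Lagrangian abelian variety.

Since $\sigma^n$ trivializes $\omega_X$, the following theorem shows that the $A$-modules $H^p(X,\mathcal O)$ are torsion-free.

**3.3. Theorem** ([Ko]). *Let $f:Y\to Z$ be a surjective projective morphism of quasi-projective varieties, with $Y$ smooth. Then every $R^pf_*\omega_Y$ is torsion-free.*

*(3.4) Deformations.* A *deformation* of $X$ over a local Artin $\mathbb C$-algebra $R$ is a smooth $R$-scheme $X_R$ with a $\mathbb G_m$-action, a relative symplectic form of weight $w$ and a linearized line bundle, together with an identification of the closed fibre with $(X,\sigma,L)$. We do not require $\pi$ to deform. The isomorphism classes of deformations form a functor $\operatorname{Def}$.

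*(3.5) Hitchin systems.* Fix $g\ge2$, $r\ge2$ and an integer $d$ prime to $r$. Let $C$ be a smooth projective curve of genus $g$, with canonical bundle $K$ and a line bundle $\Lambda$ of degree $d$. Let $\mathcal M(C,\Lambda)$ be the moduli space of stable Higgs bundles $(E,\varphi)$ of rank $r$, with $\det E\cong\Lambda$ and $\operatorname{tr}\varphi=0$. The group $\mathbb G_m$ scales $\varphi$. We take the line bundle $\Theta=\det R\Gamma(C,\operatorname{ad}E)^{-1}$.

**3.6. Theorem** ([H1], [H2], [BNR], [Ni], [Si], [Fa]). *The space $\mathcal M(C,\Lambda)$ is a conical integrable system with $w=1$. Its base is $\bigoplus_{i=2}^rH^0(C,K^i)$, and linear functions on the $i$-th summand have weight $i$. A family of pairs $(C,\Lambda)$ gives a family in the sense of (3.1), compatibly with base change.*

In particular, $\dim A_2=3g-3$. We also need that $\operatorname{Pic}\mathcal M(C,\Lambda)\cong\mathbb Z$. This holds because $\operatorname{Pic}N\cong\mathbb Z$ [DN], and the open subset $T^*N$ has complement of codimension at least two ([H1] for $r=2$, [Fa] for $r\ge3$).

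*(3.7) A curve of fixed points.* The fixed locus of $\mathbb G_m$ contains a cover of $C$ (compare [HT]). Choose $0<k<r$ with $k\equiv-d \pmod r$. Given $x\in C$ and a line bundle $L_1$, put
$$L_{i+1}=L_i\otimes K^{-1}\quad(i\ne k),\qquad L_{k+1}=L_k\otimes K^{-1}(x).$$
Give $E=L_1\oplus\dots\oplus L_r$ the Higgs field formed by the canonical maps $L_i\to L_{i+1}\otimes K$. Its invariant sub-bundles are the $\bigoplus_{i>j}L_i$. The degrees of the $L_i$ decrease strictly, so it is stable. The condition on the determinant is
$$L_1^r\cong\Lambda\otimes K^{r(r-1)/2}\big(-(r-k)x\big).$$

The solutions $(x,L_1)$ form an étale Galois cover $\widetilde C\to C$ with group $\operatorname{Pic}(C)[r]$. It is connected because $k$ is prime to $r$. It maps bijectively onto the set of fixed points whose summands have these ranks and degrees. That set is open and closed in the smooth fixed locus, so $\widetilde C$ is a connected component of the fixed locus. The same holds for a family of curves, since both sides are smooth over the base and we have an isomorphism on fibres.

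## 4. Cohomology of the structure sheaf

From now on, $X$ is a conical integrable system.

*(4.1) The operator $\delta$.* Consider a family over an affine base, or a deformation of $X$. Cover it by finitely many invariant affine open sets $U_i$, on which the line bundle is trivialized by homogeneous sections. If $g_{ij}$ are the transition functions, the vector fields
$$v_{ij}=\{\log g_{ij},\,\cdot\,\}$$
form a cocycle of weight $-w$. Define
$$\delta:H^p(\mathcal O)_j\to H^{p+1}(\mathcal O)_{j-w},\qquad(\delta\alpha)_{i_0\dots i_{p+1}}=v_{i_0i_1}(\alpha_{i_1\dots i_{p+1}}).$$
This is a cup product with the class of $v$, so it depends only on $\sigma$ and on the isomorphism class of the line bundle. It commutes with base change and with restriction to open sets. For a function $f$ we have
$$\delta(f\alpha)=\delta f\cdot\alpha+f\,\delta\alpha. \tag{4.2}$$

**4.3. Lemma.** *On any deformation $X_R$, the groups $H^p(X_R,\mathcal O)$ have no negative weights, and $\delta^2f=0$ for every global function $f$.*

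*Proof.* By induction on the length of $R$, it is enough to prove the first claim for $X$. We estimate the weights of local cohomology, as in [Te] and [FT].

Every point of $X$ has a limit as $\lambda\to0$. So $X$ is the union of the attracting sets $X_F$ of the components $F$ of the fixed locus. Each $X_F$ is smooth and locally closed, and is a bundle of affine spaces over $F$ [BB]. Ordering the components by the weight of $L$ makes this a filtration of $X$ by closed sets.

Let $\nu$ be the normal bundle of $X_F$. The sheaf of local cohomology of $\mathcal O$ along $X_F$ has an exhaustive filtration with quotients $\det\nu\otimes\operatorname{Sym}^i\nu$. Along $F$, the coordinates normal to $X_F$ have negative weights, so $\nu|_F$ has positive weights. The coordinates on the fibres of $X_F\to F$ have positive weights too. Hence no stratum contributes a negative weight.

For the second claim, $\delta^2f$ is represented by $v_{ij}v_{jk}f$, and
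$$2v_{ij}v_{jk}=[v_{ij},v_{jk}]+\big(v_{ik}^2-v_{ij}^2-v_{jk}^2\big).$$
The last term contributes a coboundary. The commutator is the Hamiltonian vector field of $\{\log g_{ij},\log g_{jk}\}$. These functions form a cocycle of weight $-w$, which is a coboundary by the first claim. ∎

By (4.2), the rule $dh\mapsto\delta h$ extends to a homomorphism of sheaves of algebras
$$\theta:\Omega_B^\bullet\to R^\bullet\pi_*\mathcal O_X .$$
The next statement is Matsushita's theorem [M1]; see [Ou] for singular bases and [Sch] for non-compact total spaces. In the conical case there is a short proof.

**4.4. Theorem.** *The map $\theta$ is an isomorphism over the smooth locus $U$ of $B$.*

*Proof.* Let $F$ be a general fibre. The class $\delta h|_F$ is, up to sign, the contraction of $c_1(L|_F)$ with the Hamiltonian vector field of $h$. Contraction with an ample class identifies $H^0(F,T_F)$ with $H^1(F,\mathcal O)$, and $H^\bullet(F,\mathcal O)$ is the exterior algebra on this space. So $\theta$ is generically an isomorphism.

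Multiplication by $\sigma^n$, followed by the trace map, gives $\tau:R^n\pi_*\mathcal O|_U\to\Omega^n_U$, which is generically an isomorphism as well. Thus $\tau\theta$ is multiplication by a non-zero function $c\in H^0(U,\mathcal O)=A$. On $n$-forms, $\theta$ lowers weights by $nw$, while $\tau$ raises them by $nw$. So $c$ is a constant.

The formula $\alpha\mapsto c^{-1}\tau\big(\alpha\cdot\theta(\,\cdot\,)\big)$ now defines a left inverse
$$R^p\pi_*\mathcal O|_U\to\mathcal Hom(\Omega_U^{n-p},\Omega_U^n)=\Omega^p_U$$
to $\theta$. Its kernel is a torsion sheaf, and vanishes by Theorem 3.3. ∎

**4.5. Corollary.** *For every $j>0$, the following sequence is exact:*
$$0\to A_j\xrightarrow{\ \delta\ }H^1(X,\mathcal O)_{j-w}\xrightarrow{\ \delta\ }H^2(X,\mathcal O)_{j-2w}.$$

*Proof.* It is a complex by Lemma 4.3. If $\delta h=0$, then $dh=0$, so $h=0$.

Let $\alpha\in H^1(X,\mathcal O)_{j-w}$. Over $U$ we have $\alpha=\theta(a)$ for a one-form $a$ of weight $j$. Locally $a=\sum f_i\,dh_i$ with $h_i\in A$, so (4.2) and Lemma 4.3 give $\delta\alpha=\theta(da)$. If this vanishes, then $a=dh$ with $h=\iota_{\mathsf E}a/j$. The function $h$ lies in $A_j$ because $B$ is normal. Finally, $\alpha-\delta h$ vanishes over $U$, so it is zero by Theorem 3.3. ∎

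## 5. Deformations to all orders

**5.1. Theorem.** *Let $X$ be a conical integrable system.*

1. *The functor $\operatorname{Def}$ is pro-represented by a power series ring, and $\delta$ identifies $A_{2w}$ with its tangent space.*
2. *The universal formal deformation is the completion of a family over a smooth affine variety.*

The fibres of this family are again integrable, by Proposition 6.1 below. We first describe deformations locally, and then show that the Hamiltonians deform with $X$.

*(5.2) Local structure.* Every deformation is trivial on each $U_i$. For the scheme, the action and the line bundle, this follows from smoothness and the reductivity of $\mathbb G_m$. For the form, argue by induction on the length of $R$. Two lifts of $\sigma$ across a small extension differ by a closed two-form of weight $w$. This has a primitive of weight $w$, and so is the Lie derivative of $\sigma$ along a vector field of weight zero.

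Similarly, a symplectic vector field of weight zero has a unique Hamiltonian of weight $w$. The infinitesimal automorphisms of a deformation over an invariant affine open set are therefore the pairs $(f,D)$, where $f$ has weight $w$ and $D$ is a first-order operator of weight zero on the line bundle, with symbol $\{f,\cdot\}$. They form a sheaf $\mathcal D$ on invariant open sets, with an exact sequence
$$0\to\mathcal O_0\to\mathcal D\to\mathcal O_w\to0. \tag{5.3}$$
We compute its cohomology with the cover $(U_i)$. Comparing the splittings given by the trivializations of the line bundle shows that the connecting maps are $\pm\delta$.

Write $R_m=\mathbb C[t]/(t^{m+1})$. For a deformation $X_m$ over $R_m$, let $X_{m-1},\dots,X_0=X$ be its truncations.

**5.4. Proposition.** *Every global function on $X_{m-1}$ extends to $X_m$, and the global functions on $X_m$ Poisson commute.*

*Proof.* Fix a dense smooth affine open set $V\subset B$ over which $\pi$ is smooth.

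Suppose first that, for some $l$, all functions on $X$ extend to $X_l$. Lifts of a basis of $A$ then form an $R_l$-basis of $H^0(X_l,\mathcal O)$. The spectrum of this algebra is a flat deformation of $B$. Over $V$ we obtain a smooth projective morphism $X_l|_V\to V_l$ whose fibres are abelian varieties. Étale locally on $V_l$ it has a section, and is then an abelian scheme [MFK, Theorem 6.14].

Global relative one-forms on an abelian scheme are closed. Hence $\sigma=d(\iota_{\mathsf E}\sigma)/w$ vanishes on the relative tangent bundle, which is therefore Lagrangian. It follows that $\{h,\cdot\}$ is vertical over $V$ for every global function $h$. This has two consequences.

- The global functions on $X_l$ commute over $V$, and hence everywhere.
- The operator $\{h,\cdot\}$ is zero on $H^1(X_l|_V,\mathcal O)$, because it is an infinitesimal translation.

Note also that $H^1(X_l|_V,\mathcal O)$ is flat over $R_l$, with reduction $H^1(X|_V,\mathcal O)$.

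It remains to prove the extension statement. By induction, the discussion above applies to $l=m-1$. Let $h$ be a function on $X_{m-1}$, and choose lifts $h_i$ to $X_m$ on the sets $U_i$. Then $h_i-h_j=t^m o_{ij}$, and the class $[o]\in H^1(X,\mathcal O)$ is the obstruction to extending $h$.

Trivialize $X_m$ on each $U_i$ as in (5.2). Let $\partial_i:\mathcal O_{X_m}\to\mathcal O_{X_{m-1}}$ be differentiation with respect to $t$ in that trivialization. The difference $\partial_i-\partial_j$ is a relative symplectic vector field of weight zero on $X_{m-1}$. So it equals $\{\kappa_{ij},\cdot\}$ for a cocycle $\kappa$ of weight $w$, and
$$\partial_ih_i-\partial_jh_j=\{\kappa_{ij},h\}+m\,t^{m-1}o_{ij}.$$
The left side is a coboundary, and the class of $\{\kappa,h\}$ vanishes over $V$. Thus $t^{m-1}[o]=0$ in $H^1(X_{m-1}|_V,\mathcal O)$. By flatness, $[o]$ vanishes over $V$. By Theorem 3.3, it is zero. ∎

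*Proof of Theorem 5.1(1).* On $X$, the sequence (5.3) gives
$$0\to\mathbb C\to H^0(\mathcal D)\to A_w\xrightarrow{\pm\delta}H^1(\mathcal O)_0\to H^1(\mathcal D)\to H^1(\mathcal O)_w\xrightarrow{\pm\delta}H^2(\mathcal O)_0 .$$
Since $H^2(\mathcal O)_{-w}=0$, Corollary 4.5 with $j=w$ shows that $A_w\to H^1(\mathcal O)_0$ is bijective. The same corollary with $j=2w$ then gives
$$H^0(\mathcal D)=\mathbb C,\qquad H^1(\mathcal D)\xrightarrow{\ \sim\ }\delta(A_{2w})\cong A_{2w}.$$
By the first equality, the only automorphisms of a deformation are scalars acting on the line bundle. These lift across every surjection of Artin rings. Hence $\operatorname{Def}$ is pro-representable [Sc], with tangent space $A_{2w}$.

Let $X_m$ be a deformation over $R_m$, and let $\mathcal D_l$ be the sheaf (5.3) for $X_l$. The extensions of $X_l$ to $R_l[\varepsilon]/(\varepsilon^2)$ are classified by $H^1(\mathcal D_l)$. By the $T^1$-lifting theorem [Ra], [Ka], [FM], the functor $\operatorname{Def}$ is smooth if $H^1(\mathcal D_m)\to H^1(\mathcal D_{m-1})$ is always surjective.

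We first show that $H^1(\mathcal D_m)\to H^1(\mathcal D_0)$ is surjective. A class in the target corresponds to some $h\in A_{2w}$. By Proposition 5.4, $h$ extends to a function $\tilde h$ of weight $2w$ on $X_m$. By Lemma 4.3, the class $\delta\tilde h\in H^1(X_m,\mathcal O)_w$ is killed by $\delta$, so it comes from $H^1(\mathcal D_m)$. Any preimage reduces to the given class, because $H^1(\mathcal D_0)$ injects into $H^1(X,\mathcal O)_w$.

Now use the exact sequences
$$H^1(\mathcal D_{l-1})\xrightarrow{\ t\ }H^1(\mathcal D_l)\to H^1(\mathcal D_0).$$
After subtracting a class that lifts, an element of $H^1(\mathcal D_{m-1})$ has the form $ty$ with $y\in H^1(\mathcal D_{m-2})$. By induction on $m$, $y$ has a lift $\tilde y\in H^1(\mathcal D_{m-1})$. Then $t\tilde y\in H^1(\mathcal D_m)$ lifts $ty$. ∎

*Proof of Theorem 5.1(2).* Let $(P,\mathfrak m)$ be the pro-representing power series ring, and let $X^{(m)}$ be the universal deformation over $P/\mathfrak m^{m+1}$.

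All sections of $L^i$, for $i\ge0$, extend from $X^{(m-1)}$ to $X^{(m)}$. For $i>0$ this follows from relative Kodaira vanishing, since $\omega_X$ is trivial and $B$ is affine. For $i=0$, the obstruction lies in $H^1(X,\mathcal O)\otimes\mathfrak m^m/\mathfrak m^{m+1}$, so it is a homogeneous polynomial on the tangent space. Its values are the obstructions for the pull-backs along the maps $P\to R_m$ that send each coordinate to a multiple of $t$. They vanish by Proposition 5.4.

Consequently the bigraded algebra
$$\mathcal R=\bigoplus_{i\ge0}\ \bigoplus_j\ \varprojlim_m H^0\big(X^{(m)},L^i\big)_j$$
is free of finite rank over $P$ in each bidegree, and its reduction modulo $\mathfrak m^{m+1}$ is the section ring of $X^{(m)}$. By Nakayama's lemma, lifts of generators of the section ring of $X$ generate $\mathcal R$.

Let $\mathcal X=\operatorname{Proj}\mathcal R$, for the grading by $i$. It is flat over $P$ and restricts to the $X^{(m)}$. Lifts of generators of $A$ give the proper map required in (3.1). The map $\mathcal X\to\operatorname{Spec}P$ is smooth, and $\mathcal O(1)$ is invertible with powers $\mathcal O(i)$: these statements hold along the closed fibre, hence everywhere by (3.1b). By (3.1a), the forms on the $X^{(m)}$ come from a closed relative two-form, which is non-degenerate by (3.1b). The fibres are geometrically connected, by semicontinuity of $\dim H^0(\mathcal O)_0$.

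The universal deformation is thus induced by a family over $P$. The functor of isomorphism classes of families is locally of finite presentation. By Artin's theorem [Ar, Theorem 1.6], an effective versal deformation of such a functor comes from a scheme of finite type. That scheme is smooth near the base point, since its completed local ring is $P$. ∎

**5.5. Remark.** The obstruction space need not vanish. In (2.1), $H^2(\mathcal D)$ is the space of closed two-forms of weight three on $V^*$, which is non-zero for $n\ge2$.

## 6. Uniqueness of limits and global rigidity

Any two points of a connected scheme of finite type can be joined by a chain of curves. To compare the fibres of a family, we may therefore assume that the base is a smooth connected affine curve.

**6.1. Proposition.** *Let $\mathcal X$ be a family over a smooth connected affine curve $S$. Then $H^1(\mathcal X,\mathcal O)$ is torsion-free over $\mathcal O(S)$. If one fibre is integrable, then all fibres are, and their algebras of Hamiltonians have the same Hilbert series.*

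*Proof.* Put $\mathcal A=H^0(\mathcal X,\mathcal O)$. The canonical bundle of $\mathcal X$ is pulled back from $S$, so the first claim is Theorem 3.3 for $\mathcal X\to\operatorname{Spec}\mathcal A$. It implies that the algebra of functions on each fibre is the corresponding fibre of $\mathcal A$. The weight spaces of $\mathcal A$ are locally free. So the Hilbert series is constant, and with it the Krull dimension.

If one fibre is integrable, the bracket of two elements of $\mathcal A$ vanishes to all orders along that fibre, by Proposition 5.4. Hence it is zero. ∎

**6.2. Theorem.** *Let $\mathcal X$ and $\mathcal X'$ be families of conical integrable systems over a smooth curve $S$, and let $0\in S$. Let $\phi$ be an equivariant symplectic isomorphism between their restrictions to $S\setminus\{0\}$, with $\phi^*\mathcal L'\cong\mathcal L$ there. Then $\phi$ extends to an isomorphism over $S$.*

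*Proof.* Shrink $S$ so that it is affine and $0$ is defined by a function $t$. Let $X_0$ and $X_0'$ be the special fibres. Choose non-zero homogeneous generators $h_i$ of $\mathcal A'=H^0(\mathcal X',\mathcal O)$ over $\mathcal O(S)$, with weights $j_i>0$. Put
$$\mu=\min_i\ \operatorname{ord}_{X_0}(\phi^*h_i)/j_i .$$

We claim that $\mu=0$. To prove this we may make a ramified base change, and so assume that $\mu$ is an integer. Let $\psi$ be $\phi$ followed by the action of $t^{-\mu}\in\mathbb G_m$. All the functions $\psi^*h_i$ are regular on $\mathcal X$. For one generator $h$, the function $f=\psi^*h$ has non-zero restriction to $X_0$. Moreover,
$$\psi^*\sigma'=t^e\sigma,\qquad e=-\mu w .$$

The functions $\psi^*h_i$ define a morphism $\mathcal X\to\operatorname{Spec}\mathcal A'$, and $\mathcal X'$ is projective over $\operatorname{Spec}\mathcal A'$. The closure of the graph of $\psi$ is therefore projective and birational over $\mathcal X$. Resolving it gives a smooth variety $\mathcal Y$ with morphisms
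$$\mathcal X\xleftarrow{\ p\ }\mathcal Y\xrightarrow{\ q\ }\mathcal X',$$
where $p$ is projective and birational, and is an isomorphism over $S\setminus\{0\}$. In particular, $\psi$ is regular at the generic point of $X_0$, so $e\ge0$.

Over $S\setminus\{0\}$ we have $\psi^*\{a,b\}=t^{-e}\{\psi^*a,\psi^*b\}$. We also have $\psi^*\mathcal L'\cong\mathcal L$, because $\mathcal L'$ is linearized. Hence
$$\psi^*(\delta h)=t^{-e}\,\delta f\quad\text{in }H^1(\mathcal X,\mathcal O)[t^{-1}].$$
Since $\mathcal X$ and $\mathcal Y$ are smooth, $p^*:H^1(\mathcal X,\mathcal O)\to H^1(\mathcal Y,\mathcal O)$ is an isomorphism. Write $q^*(\delta h)=p^*\beta$. By the torsion-freeness in Proposition 6.1,
$$\delta f=t^e\beta\quad\text{in }H^1(\mathcal X,\mathcal O).$$
If $e>0$, restriction to $X_0$ gives $\delta(f|_{X_0})=0$. But $f|_{X_0}$ is non-zero and has positive weight, so this contradicts Corollary 4.5. Thus $e=0$, which proves the claim.

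Return to the original base. As $\mu=0$, the argument with the graph shows that $\phi$ is regular at the generic point of $X_0$. It preserves the relative symplectic forms, so it is étale there, and maps that point to the generic point of $X_0'$. The local rings at these two points are discrete valuation rings of the same field, one dominating the other. They are therefore equal.

Multiply the isomorphism $\phi^*\mathcal L'\cong\mathcal L$ by a power of $t$, so that it is invertible at the generic point of $X_0$. Both total spaces are normal, and we have matched their points of codimension one. So $\phi$ identifies the section rings of $\mathcal L$ and $\mathcal L'$. Taking $\operatorname{Proj}$ gives the extension. ∎

**6.3. Corollary.** *Let $X$ be a conical integrable system with $A_{2w}=0$. If $X$ is a fibre of a family over a connected base of finite type, then all fibres are isomorphic to $X$.*

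*Proof.* Let $\mathcal X$ be a family over a smooth connected affine curve $S$, with fibre $X$ at $s$. Let $\mathbb C[[t]]$ be the completed local ring at $s$. By Theorem 5.1, the family is trivial to every order at $s$. The trivializations can be chosen compatibly, because automorphisms lift. Applying (3.1a) to the section ring and to $\sigma$, we see that the family is trivial over $\mathbb C[[t]]$.

The resulting isomorphism over $\mathbb C((t))$ is defined over a finitely generated $\mathbb C(S)$-subalgebra. Specializing at a maximal ideal gives an isomorphism over a finite extension of $\mathbb C(S)$. So the family is trivial over a dense open subset of a smooth finite cover of $S$. By Proposition 6.1 and Theorem 6.2, it is trivial over the whole cover. ∎

The corollary applies, for example, to the Hilbert schemes $Z_m^{[n]}$ of (2.2) with $m=3,4,6$. We finish with Hitchin systems.

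**6.4. Theorem.** *Let $g\ge2$ and $r\ge2$, and let $d$ be prime to $r$. Suppose that one fibre of a family over a connected base of finite type is isomorphic to $\mathcal M(C,\Lambda)$, with its action and symplectic form. Then every fibre is isomorphic, in the same sense, to $\mathcal M(C',\Lambda')$ for a smooth curve $C'$ of genus $g$, with the same $r$ and $d$.*

*Proof.* Let $\mathcal X$ be a family over a smooth connected affine curve $S$, with fibre $\mathcal M(C,\Lambda)$ at $s$. This fibre has Picard group $\mathbb Z$ and only constant units. After replacing $\mathcal L$ and $\Theta$ by positive powers, and twisting $\mathcal L$ by a character, we may assume that they agree on it.

Take the universal formal deformation of $C$, and extend $\Lambda$ over it. The relative Hitchin system gives a map $\operatorname{Def}(C)\to\operatorname{Def}$, which we claim is injective on tangent spaces. If a first-order deformation of $\mathcal M(C,\Lambda)$ is trivial, then so is the induced deformation of the fixed curve $\widetilde C$ of (3.7). The class of the latter is the image of the class of the deformation of $C$ under the pull-back
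$$H^1(C,T_C)\to H^1(\widetilde C,T_{\widetilde C}).$$
This map is injective, as the trace shows, and the claim follows. By Theorem 5.1, both deformation spaces are smooth of dimension $3g-3$. So $\operatorname{Def}(C)\to\operatorname{Def}$ is an isomorphism.

We now argue as in Corollary 6.3. Over the completed local ring at $s$, the family $\mathcal X$ is the Hitchin system of a family of curves. After replacing $S$ by a finite cover, its generic fibre is isomorphic to $\mathcal M(C_\eta,\Lambda_\eta)$, for a curve $C_\eta$ and a line bundle $\Lambda_\eta$ over $\mathbb C(S)$. The isomorphism respects the action, the form and the polarization. We may also assume that $\Gamma=\operatorname{Pic}(C_\eta)[r]$ is constant.

The fixed locus of $\mathbb G_m$ in $\mathcal X$ is smooth and proper over $S$. One of its components is a smooth proper model $\widetilde{\mathcal C}$ of $\widetilde C_\eta$. Such a model of a curve of genus at least two is unique, so the action of $\Gamma$ extends to it. In characteristic zero, forming the quotient commutes with passing to fibres. Hence $\mathcal C=\widetilde{\mathcal C}/\Gamma$ is a smooth proper model of $C_\eta$ over all of $S$.

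Extend $\Lambda_\eta$ to a line bundle on the smooth surface $\mathcal C$. The relative Hitchin system of $\mathcal C$ is isomorphic to $\mathcal X$ over a dense open subset of $S$. By Proposition 6.1 and Theorem 6.2, the isomorphism extends over $S$. ∎
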